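\documentclass{amsart}

\title{There is no dichotomy theorem for the Bernoulli jumps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage{amssymb}
\usepackage[hidelinks]{hyperref}

\renewcommand{\setminus}{\smallsetminus}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\bR}{{\mathbf R}}
\newcommand{\cat}{{}^\smallfrown}
\newcommand{\Sig}{\boldsymbol{\Sigma}}
\newcommand{\J}[2]{J^{[#1]}_{#2}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\rest}{rest}
\DeclareMathOperator{\Fin}{Fin}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{introthm}{Theorem}
\newtheorem*{thm*}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{question}{Question}

\begin{document}

\begin{abstract}
Clemens and Coskey associated a jump operator with each countable group $\Gamma$. Its iterates exhaust the Borel equivalence relations which are classifiable by the automorphism group of the full $\Gamma$-tree. They asked whether this class has a dynamical characterization, like the one that turbulence provides for classification by countable structures. We show that it does not. If $\Gamma$ contains a nonabelian free group, then membership in the class is a $\Sig^1_2$-complete property, already for isomorphism relations below $F_2$. For every infinite $\Gamma$, the same is true of reducibility to each iterated $\Gamma$-jump of $E_\infty$. We also construct an isomorphism relation which lies outside the class for every $\Gamma$, although every relation reducible to it is reducible to $E_0^\omega$ on a comeager set. The main tool is an isoperimetric inequality, which allows us to read a branch through a given tree off any reduction.
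\end{abstract}

\maketitle

\section{Introduction}

One aim of the theory of Borel equivalence relations is to explain every failure of classification by a recognizable obstruction. Let $E$ and $F$ be equivalence relations on standard Borel spaces. A \emph{homomorphism} from $E$ to $F$ is a map sending $E$-equivalent points to $F$-equivalent points. It is a \emph{reduction} if it also sends inequivalent points to inequivalent points, and we write $E\leq_B F$ if there is a Borel reduction. We say that $E$ is \emph{reducible to an $L$-action} if it is Borel reducible to the orbit equivalence relation of a continuous action of the Polish group $L$ on a Polish space. An \emph{isomorphism relation} is the relation of isomorphism on a Borel invariant class of countable structures.

As usual, $E_0$ is eventual equality of binary sequences, $E_\infty$ is the universal countable Borel equivalence relation, and $E^\omega$ is the countable power of $E$. We write $F_\alpha$ for the Friedman--Stanley tower, indexed so that $F_2$ is equality of countable sets of reals. For this tower, and for the group $S_\infty$ to which it belongs, the aim has been achieved.

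\begin{thm*}[Hjorth--Kechris--Louveau, \cite{HKL}]
For $2\leq n<\omega$, a Borel isomorphism relation is Borel reducible to $F_n$ if and only if it is potentially $\boldsymbol{\Pi}^0_{n+1}$.
\end{thm*}

There are similar statements at the transfinite levels. By work of Louveau \cite{louveau}, the resulting conditions are coanalytic in the codes.

\begin{thm*}[Hjorth, \cite{hjorth}]
Let $X$ be a Polish $G$-space whose orbit equivalence relation is Borel. This relation fails to be reducible to an $S_\infty$-action if and only if some turbulent Polish $G$-space has a continuous $G$-embedding into $X$.
\end{thm*}

Clemens and Coskey \cite{CC} discovered a second family of towers, built from what they call the Bernoulli jumps.

\begin{defn}
Let $\Gamma$ be a countable group and $E$ an equivalence relation on $X$. Two points of $X^\Gamma$ are related by the \emph{$\Gamma$-jump} $E^{[\Gamma]}$ if some shift of the first is coordinatewise $E$-equivalent to the second. The iterates $\J{\Gamma}{\alpha}(E)$, for $\alpha<\omega_1$, start from $\J{\Gamma}{0}(E)=E$. At a limit stage one takes the jump of the disjoint union of the earlier iterates. We omit $E$ when it is equality on a two-point set.
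\end{defn}

The role of $S_\infty$ is now played by the automorphism group $\Aut(T_\Gamma)$ of the \emph{full $\Gamma$-tree}. This is the group of those automorphisms of the rooted tree $\Gamma^{<\omega}$ which carry the children of each node to the children of its image by a left translation of $\Gamma$.

\begin{thm*}[Clemens--Coskey, Allison; {\cite[Proposition~4.4, Corollary~5.25]{CC}}]
A Borel equivalence relation is reducible to an $\Aut(T_\Gamma)$-action if and only if it is Borel reducible to $\J{\Gamma}{\alpha}$ for some $\alpha<\omega_1$.
\end{thm*}

Question~7 of \cite{CC} asks whether these relations have a dynamical characterization, with a canonical obstruction in the place of turbulence. Several obstructions are known in this part of the hierarchy. Shani \cite{shani} proved strong ergodicity results between the jumps associated with different groups. Allison \cite{allison} and Allison--Panagiotopoulos \cite{AP} found obstructions to classification by groups with two-sided invariant metrics. It is natural to hope that these ideas can be completed to an analogue of Hjorth's theorem. Our main result shows that they cannot.

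\begin{introthm}\label{main}
There are a Borel family $(E_a)$ of Borel equivalence relations, indexed by a Polish space, and a $\Sig^1_2$-complete set $P$ of indices, with the following properties.
\begin{itemize}
\item Each $E_a$ is Borel reducible to $F_2$ and is Borel bireducible with an isomorphism relation.
\item If $a\in P$, then $E_a\leq_B E_\infty^\omega$.
\item If $a\notin P$, then there is no countable group $\Gamma$ such that $E_a$ is reducible to an $\Aut(T_\Gamma)$-action.
\end{itemize}
\end{introthm}

It follows that reducibility to an $\Aut(T_\Gamma)$-action is $\Sig^1_2$-complete whenever $\Gamma$ contains the free group $\F_2$. So is reducibility to $\J{\Gamma}{\alpha}(E_\infty)$, for every infinite $\Gamma$ and every $\alpha\geq1$. A theorem like Hjorth's would make non-reducibility a $\Sig^1_2$ condition. Hence no such theorem holds for these classes, whichever dynamical condition is used.

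Our second result applies to every infinite group, including $\Z$.

\begin{introthm}\label{invisible}
There is an isomorphism relation $E\leq_B F_2$ with the following properties.
\begin{itemize}
\item There is no countable group $\Gamma$ such that $E$ is reducible to an $\Aut(T_\Gamma)$-action.
\item Suppose $F$ is an equivalence relation on a Polish space and $F\leq_B E$. Then $F$ is Borel reducible to $E_0^\omega$ on a comeager set. Moreover, for each Borel probability measure, $F$ is Borel reducible to $E_\infty^\omega$ on a conull set.
\end{itemize}
\end{introthm}

Turbulence and its relatives prevent reductions on every comeager set, and $E_0^\omega\leq_B\J{\Gamma}{2}$ for every infinite $\Gamma$. Thus no obstruction of this kind can be found below the relation $E$ of Theorem~\ref{invisible}.

To prove these theorems we attach to each tree $R$ on $\omega$ a Borel equivalence relation $E_R$ on a Cantor space with its coin-tossing measure $\mu$. A branch through $R$ yields a reduction of $E_R$ to $E_\infty^\omega$. In the other direction we will prove the following, in a form which is uniform in $R$.

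\begin{introthm}\label{ergodic}
If $R$ is well-founded, then for every countable $\Gamma$ and every $\alpha<\omega_1$, each Borel homomorphism from $E_R$ to $\J{\Gamma}{\alpha}$ maps a $\mu$-conull set into a single class.
\end{introthm}

The passage from a uniform statement of this type to $\Sig^1_2$-completeness is due to Adams and Kechris \cite{AK}, who used it for reducibility between countable Borel equivalence relations. Todor\v{c}evi\'c and Vidny\'anszky \cite{TV} used $\Sig^1_2$-completeness to exclude basis theorems for Borel graphs. Clemens, Lecomte and Miller \cite{CLM} excluded dichotomies of a different form, those with a single obstruction which hold for all Borel equivalence relations and concern a class of bounded potential complexity. Our use of spectral gap goes back to Jones and Schmidt \cite{JS}. Combining it with a continuous deformation is an idea of Popa \cite{popa}, and majority arguments like Lemma~\ref{majority} are familiar from Hjorth and Kechris \cite{HK}.

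Nonamenability is essential to our argument. We do not determine the descriptive complexity of reducibility to $\Aut(T_\Z)$-actions, and we do not settle the question about hyperfiniteness raised in \cite[Question~15]{CC}.

The remainder of the paper has four sections. In Section~2 we define $E_R$ and show how a branch gives a reduction. In Section~3 we study how a homomorphism responds to finite changes of its argument. In Section~4 we use this to find branches and to prove Theorem~\ref{ergodic}. In Section~5 we prove Theorems~\ref{main} and~\ref{invisible}.

\section{Equivalence relations associated with trees}

In this section we construct the relations $E_R$. We begin with a permutation group which does not depend on $R$.

Let $V$ be the set of reduced words of even length in $\F_2$, and let $V_n$ be the finite set of those of length $2n$. Let $S$ be the group of automorphisms of the Cayley tree of $\F_2$ which preserve $V$, regarded as a group of permutations of $V$. This group is uncountable, and it is simple by a theorem of Tits \cite{tits}.

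The stabilizer $U\leq S$ of the empty word is compact and preserves each $V_n$. The left translations by words of even length form a nonabelian free group $\Lambda\leq S$. It acts simply transitively on $V$, so $S=U\Lambda=\Lambda U$. Let $Q$ be the finite generating set of $\Lambda$ given by the words of length two. Each $q\in Q$ maps $V_n$ into $V_{n-1}\cup V_n\cup V_{n+1}$.

\begin{defn}
Let $Z=\omega^{<\omega}$, whose elements we call \emph{nodes}, and let $I=Z\times V$. We call $C_z=\{z\}\times V$ a \emph{column} and $C_{z,n}=\{z\}\times V_n$ a \emph{sphere}. The group $S$ acts on $I$ through the second coordinate.

For $z\in Z$, let $\delta_z$ be the involution of $I$ which exchanges $(z,v)$ with $(z\cat n,v)$ for all $n\in\omega$ and $v\in V_n$, and fixes every other point. Let $H$ be the group generated by $S$ and all the groups $\delta_zS\delta_z$.
\end{defn}

\begin{lem}\label{H}
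Every homomorphism from $H$ to a countable group is trivial. There is a countable subgroup $H_0\leq H$ with $H=UH_0$.
\end{lem}

\begin{proof}
The first statement holds because $H$ is generated by uncountable simple groups. For the second, let $H_0$ be generated by $\Lambda$ and the groups $\delta_z\Lambda\delta_z$. Since $U$ commutes with $\delta_z$, we have $U(\delta_z\Lambda\delta_z)=(\delta_z\Lambda\delta_z)U=\delta_zS\delta_z$. Hence $UH_0=H_0U$ is a group, and it contains the generators of $H$.
\end{proof}

Now fix a tree $R$ on $\omega$. It enters the construction only through a height function on $Z$.

\begin{defn}
A finite sequence $w$ is \emph{alive} if it is empty, or there is $t\in R$ of the same length with $t(i)\leq w(i)$ for all $i$. Set $\hgt(\emptyset)=0$ and $\rest(\emptyset)=\emptyset$, and recursively define
\[
\bigl(\hgt(z\cat n),\rest(z\cat n)\bigr)=
\begin{cases}
(\hgt(z),\,\rest(z)\cat n),&\text{if $\rest(z)\cat n$ is alive,}\\
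(\hgt(z)+1,\,\emptyset),&\text{otherwise.}
\end{cases}
\]
Let $I_n$ be the union of the columns $C_z$ with $\hgt(z)\leq n$.
\end{defn}

In other words, we read $z$ from left to right and try to stay above a node of $R$. Each time we fail we start again, and $\hgt(z)$ counts the failures.

\begin{lem}\label{branch}
Suppose $c\subseteq Z$ is nonempty, $\hgt$ is bounded on $c$, and every member of $c$ has a child in $c$. Then $R$ has a branch, and one can be chosen as a Borel function of $(R,c)$.
\end{lem}

\begin{proof}
Let $z_0$ be the first member of $c$ in a fixed enumeration of $Z$, and let $z_{j+1}$ be the least child of $z_j$ in $c$. The heights $\hgt(z_j)$ are eventually constant. From then on the sequences $\rest(z_j)$ are alive and increase to some $w\in\omega^\omega$. The nodes of $R$ which lie pointwise below $w$ form an infinite, finitely branching tree. We take its leftmost branch.
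\end{proof}

\begin{lem}\label{gap}
For all $h\in H$ and $n\in\omega$, the set $hI_n\setminus I_{n+1}$ is finite.
\end{lem}

\begin{proof}
Let $Z_n$ consist of the nodes of height at most $n$ together with their children. Call $A\subseteq I$ \emph{small} if $A\setminus(Z_n\times V)$ is finite and $A\cap C_z$ is finite whenever $\hgt(z)>n$. The set $I_n$ is small, and every small set lies inside $I_{n+1}$ up to a finite set. So it is enough to show that $S$ and the $\delta_z$ preserve smallness.

This is clear for $S$. If $\hgt(z)\leq n$, then $\delta_z$ preserves $Z_n\times V$ and moves only finitely many points of each column other than $C_z$. If $\hgt(z)>n$, then no child of $z$ is in $Z_n$, so $\delta_z$ moves only finitely many points of any small set.
\end{proof}

Let $X=\mathcal P(I)$, with the coin-tossing measure $\mu$. We write $+$ for symmetric difference and $\Fin$ for the group of finite subsets of $I$. For $A\subseteq I$, we write $x=^*_Ay$ if $(x+y)\cap A$ is finite.

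\begin{defn}
The relation $E_R$ on $X$ is given by
\[
x\mathrel{E_R}y\iff(\forall n)\,(\exists h\in H)\;\;hx=^*_{I_n}y.
\]
Let $K$ be the group of all $k\subseteq I$ such that $k\cap I_n$ is finite for every $n$. Let $G$ be the group of transformations $x\mapsto hx+k$ of $X$, where $h\in H$ and $k\in K$.
\end{defn}

Lemma~\ref{gap} shows that $H$ preserves $K$, so $G$ is indeed a group. Its elements preserve $\mu$, and $x\mathrel{E_R}gx$ for all $g\in G$.

To describe invariants for $E_R$, let $A$ be a union of columns. Let $r_A(x)$ be the lexicographically least member of the compact set $\{(ux)\cap A:u\in U\}$, and put
\[
O_A(x)=\{r_A(hx+k):h\in H,\ k\in\Fin\}.
\]
The Borel function $r_A$ is $U$-invariant, so by Lemma~\ref{H} we may restrict $h$ to $H_0$. Thus $O_A(x)$ is countable, and it can be enumerated in a Borel way.

\begin{lem}\label{O}
Let $A$ and $B$ be unions of columns.
\begin{enumerate}
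\item We have $r_A(y)\in O_A(x)$ if and only if $hx=^*_Ay$ for some $h\in H$.
\item Suppose $hA\setminus B$ is finite for all $h\in H$. If $hx=^*_By$ for some $h\in H$, then $O_A(x)=O_A(y)$.
\end{enumerate}
\end{lem}

\begin{proof}
For (1), note that $r_A(y)=r_A(y')$ exactly when $y\cap A=(uy')\cap A$ for some $u\in U$. For (2), let $h'\in H$. Then $h'hx$ and $h'y$ agree up to a finite set on $h'B$, which contains all but finitely many points of $A$.
\end{proof}

\begin{prop}\label{basic}
The relation $E_R$ is a Borel equivalence relation whose classes are $\mu$-null. Uniformly in $R$, it is Borel reducible to $F_2$ and Borel bireducible with an isomorphism relation.
\end{prop}

\begin{proof}
By Lemmas~\ref{gap} and~\ref{O}, we have $x\mathrel{E_R}y$ if and only if $O_{I_n}(x)=O_{I_n}(y)$ for all $n$. So $E_R$ is a Borel equivalence relation and $E_R\leq_BF_2$.

The value $r_{I_0}(y)$ determines the parity of $|y\cap C_{\emptyset,n}|$ for every $n$, and so each fiber of $r_{I_0}$ is null. The class of $x$ is contained in countably many of these fibers.

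A sequence of countable subsets of $X$ can be coded as a countable structure with unary predicates. It therefore remains to show that the enumerated sequences of the form $(O_{I_n}(x))_n$ make up a Borel set, and that from such a sequence we can recover a point in the class of $x$ in a Borel way.

Given enumerated sets $(A_n)_n$, let $y_0$ be the first member of $A_0$. Given $y_n$, find the first $a\in A_{n+1}$ with $r_{I_n}(a)=r_{I_n}(y_n)$, and let $y_{n+1}$ be the least member of $Ua$ whose intersection with $I_n$ is $y_n$. Suppose $A_n=O_{I_n}(x)$ for all $n$. Then $r_{I_n}$ maps $A_{n+1}$ onto $A_n$, so the construction never halts. By Lemma~\ref{O}(1), the set $y=\bigcup_ny_n$ is $E_R$-equivalent to $x$. Thus $(A_n)_n$ has the required form exactly when the construction succeeds and $A_n=O_{I_n}(y)$ for all $n$. This is a Borel condition.
\end{proof}

\begin{prop}\label{upper}
There is a Borel function $\varphi$ such that whenever $b$ is a branch through $R$, the map $x\mapsto\varphi(R,b,x)$ reduces $E_R$ to $E_\infty^\omega$.
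\end{prop}

\begin{proof}
Let $c_n$ consist of the nodes of height at most $n$, together with the nodes $z$ of height $n+1$ such that $\rest(z)(i)\geq b(i)$ for all $i<|\rest(z)|$. We make three observations.
\begin{itemize}
\item If $\hgt(z)\leq n$, then every child of $z$ is in $c_n$.
\item If $z\in c_n$ has height $n+1$, then $z\cat m\in c_n$ for all $m\geq b(|\rest(z)|)$.
\item If $z\notin c_n$, then no child of $z$ is in $c_n$.
\end{itemize}
Hence each $\delta_z$ changes the set $B_n=c_n\times V$ by a finite set. Since $S$ preserves $B_n$, the set $hB_n+B_n$ is finite for every $h\in H$.

Let $x\approx_ny$ mean that $hx=^*_{B_n}y$ for some $h\in H$. By Lemma~\ref{O}, this is equivalent both to $O_{B_n}(x)=O_{B_n}(y)$ and to $r_{B_n}(y)\in O_{B_n}(x)$. So $\approx_n$ is a Borel equivalence relation, and its restriction to the set of fixed points of $r_{B_n}$ has countable classes. The map $r_{B_n}$ reduces $\approx_n$ to this restriction.

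The disjoint union of these restrictions, over all $n$, $R$ and $b$, is a countable Borel equivalence relation and so reduces to $E_\infty$. Finally $I_n\subseteq B_n\subseteq I_{n+1}$, so $E_R$ is the intersection of the relations $\approx_n$.
\end{proof}

\section{Sensitivity of homomorphisms}

In this section we show that a homomorphism which depends on arbitrarily remote parts of one column must depend in the same way on the column of some child. We keep the tree $R$ fixed.

\begin{defn}
Let $Y$ be a Polish $M$-space. A Borel map $f\colon X\to Y$ is an \emph{$M$-homomorphism} if for each $g\in G$ we have $f(gx)\in Mf(x)$ for $\mu$-almost every $x$.
\end{defn}

Throughout the section, $f$ is an $M$-homomorphism and $N$ is an open normal subgroup of $M$ whose orbit equivalence relation on $Y$ is Borel. We write $x\sim x'$ if $Nf(x)=Nf(x')$.

The countable group $M/N$ acts on the set of $N$-orbits. For $g\in G$, let $\ell_g(x)$ be the first element of $M/N$, in a fixed enumeration, such that $Nf(gx)=\ell_g(x)Nf(x)$. This is defined for $x$ in a conull Borel set, and on that set
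\begin{equation}\label{label}
\ell_g(x)=\ell_g(x')\implies\bigl(x\sim x'\iff gx\sim gx'\bigr).
\end{equation}

\begin{defn}
For $k\in K$, let $\pi(k)=\mu\{x:x+k\not\sim x\}$. For $A\subseteq I$ and $h\in H$, let
\[
s(A)=\sup_k\pi(k),\qquad e_h(A)=\sup_k\mu\{x:\ell_h(x+k)\neq\ell_h(x)\},
\]
where $k$ ranges over the finite subsets of $A$. We call $s(A)$ the \emph{sensitivity} of $A$.
\end{defn}

We have $\pi(k+k')\leq\pi(k)+\pi(k')$, so $s$ is monotone and subadditive. The function $\ell_h$ can be approximated in measure by functions of finitely many coordinates. Therefore, for each $h\in H$,
\begin{equation}\label{far}
\inf\{e_h(I\setminus F):F\subseteq I\text{ finite}\}=0.
\end{equation}

We will use the spectral gap of Bernoulli shifts. Suppose $\Lambda$ acts freely on a countable set, and let $m$ be an invariant product measure indexed by that set. The representation of $\Lambda$ on the orthogonal complement of the constants in $L^2(m)$ is a multiple of the regular representation. Since $\Lambda$ is not amenable, there is a constant $\kappa$, depending only on $Q$, such that every measurable set $W$ satisfies
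\begin{equation}\label{spectral}
\min\{m(W),1-m(W)\}\leq\kappa\max_{q\in Q}m(qW\triangle W).
\end{equation}

The next lemma is our isoperimetric inequality. It says that a remote finite set is not much more sensitive than its boundary.

\begin{lem}\label{iso}
Let $\tau$ be the identity or one of the involutions $\delta_z$. For every finite $A\subseteq I$,
\[
s(A)\leq2\kappa\max_{q\in\tau Q\tau}\bigl(e_q(A)+s(qA+A)\bigr).
\]
\end{lem}

\begin{proof}
Let $m$ be the product of $\mu$ with Lebesgue measure on $[0,1]^I$. The group $\tau\Lambda\tau$ acts freely on $I$, so its diagonal action on $X\times[0,1]^I$ satisfies \eqref{spectral} with the generators $\tau Q\tau$. For finite $B\subseteq I$ and $0\leq t\leq1/2$, put
\[
B^{t,\theta}=\{i\in B:\theta_i<t\},\qquad W(B,t)=\{(x,\theta):x+B^{t,\theta}\not\sim x\}.
\]

Let $q\in\tau Q\tau$. Since $(qA)^{t,q\theta}=q(A^{t,\theta})$, applying \eqref{label} for each fixed $\theta$ gives
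\[
m\bigl(qW(A,t)\triangle W(qA,t)\bigr)\leq e_q(A).
\]
For fixed $\theta$, the sets $A^{t,\theta}$ and $(qA)^{t,\theta}$ differ by a subset of $qA+A$. Therefore
\[
m\bigl(W(qA,t)\triangle W(A,t)\bigr)\leq s(qA+A).
\]

Write $2\epsilon$ for the right side of the inequality to be proved. We may assume $\epsilon<1/2$. By \eqref{spectral}, the number $\beta(t)=m(W(A,t))$ never lies in the interval $(\epsilon,1-\epsilon)$. But $\beta$ is a polynomial in $t$ with $\beta(0)=0$. Hence $\beta(1/2)\leq\epsilon$.

Finally, $\beta(1/2)$ is the average of $\pi(k')$ over all $k'\subseteq A$. Given $k\subseteq A$, we average the inequality $\pi(k)\leq\pi(k')+\pi(k+k')$ over $k'$ and obtain $\pi(k)\leq2\epsilon$.
\end{proof}

\begin{defn}
For $z\in Z$, let $a(z)=\inf\{s(C_z\setminus F):F\subseteq I\text{ finite}\}$. The node $z$ is \emph{active} if $a(z)>0$.
\end{defn}

\begin{prop}\label{child}
Every active node has an active child.
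\end{prop}

\begin{proof}
Let $z$ be active. We first claim that $s(C_{z,n})$ does not tend to $0$. Let $A=\bigcup_{i\leq n\leq j}C_{z,n}$. For $q\in Q$, the set $qA+A$ is contained in the four spheres of $C_z$ with indices $i-1$, $i$, $j$ and $j+1$. If $s(C_{z,n})\to0$, then Lemma~\ref{iso} and \eqref{far} show that $s(A)\to0$ as $i\to\infty$, uniformly in $j$. This would give $a(z)=0$, and so the claim holds.

Fix $\epsilon>0$ such that $s(C_{z,n})\geq\epsilon$ for infinitely many $n$. The sets $\delta_zC_{z\cat n}$ are pairwise disjoint. So by \eqref{far} we can choose such an $n$ with
\[
2\kappa\,e_q(\delta_zC_{z\cat n})\leq\epsilon/2\quad\text{for all $q\in\delta_zQ\delta_z$.}
\]
For $j>n$, let $A_j=\delta_z\bigl(\bigcup_{i\leq j}C_{z\cat n,i}\bigr)$. This set contains $C_{z,n}$. For $q\in\delta_zQ\delta_z$, the set $qA_j+A_j$ is contained in $C_{z\cat n,j}\cup C_{z\cat n,j+1}$, because $\delta_z$ fixes these two spheres. Apply Lemma~\ref{iso} to $A_j$ with $\tau=\delta_z$, and let $j\to\infty$. We get $\epsilon\leq\epsilon/2+2\kappa\,a(z\cat n)$, so $z\cat n$ is active.
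\end{proof}

We need two more lemmas in order to bound the heights of the active nodes.

\begin{lem}\label{majority}
Suppose $A\subseteq I$ and $s(A)<1/4$. Then there is a Borel set $D$ of positive measure such that $x\sim x+k$ whenever $k\subseteq A$ is finite and $x,x+k\in D$.
\end{lem}

\begin{proof}
Let $A_j$ be the set of elements of $A$ among the first $j$ elements of $I$, so that $A_0=\emptyset$. Let $D_j$ be the set of $x$ such that $x+k\sim x$ for more than half of the sets $k\subseteq A_j$. Two points of $D_j$ which differ by a subset of $A_j$ are $\sim$-equivalent, since two majorities must meet. So it suffices to show that $D=\bigcap_jD_j$ has positive measure.

Fix $j$. Markov's inequality gives $\mu(X\setminus D_j)\leq2s(A)$. For $i\leq j$, let $\psi_i(x)$ be the proportion of the sets $k\subseteq A_i$ with $x+k\notin D_j$. Then $\psi_j,\ldots,\psi_0$ is a martingale. By Doob's maximal inequality, outside a set of measure at most $4s(A)$ we have $\psi_i(x)<1/2$ for all $i\leq j$.

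Such a point $x$ is in $D_j$, since $\psi_0(x)<1/2$. It is therefore $\sim$-equivalent to each point $x+k\in D_j$ with $k\subseteq A_i$, and so it is in $D_i$ for all $i\leq j$. Letting $j\to\infty$, we get $\mu(D)\geq1-4s(A)$.
\end{proof}

\begin{lem}\label{cont}
There is $n$ such that $\pi(k)\leq1/5$ for every $k\in K$ which is disjoint from $I_n$.
\end{lem}

\begin{proof}
The group $K$ has a Polish topology in which the subgroups $\{k:k\cap I_n=\emptyset\}$ form a neighborhood basis, and $\pi$ is Borel for this topology. The space of measurable maps $X\to M/N$ is separable for the distance $\mu\{x:\ell(x)\neq\ell'(x)\}$. If $\ell_k$ and $\ell_{k'}$ are within distance $1/10$, then $\pi(k+k')\leq1/10$. So countably many translates of the set $P=\{k:\pi(k)\leq1/10\}$ cover $K$. By Pettis's theorem, $P+P$ is a neighborhood of the identity.
\end{proof}

\begin{prop}\label{bounded}
The active nodes have bounded height.
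\end{prop}

\begin{proof}
Take $n$ from Lemma~\ref{cont}, and apply Lemma~\ref{majority} to $I\setminus I_n$ to get a set $D$. Let $\hgt(z)>n$. Call a Borel set $B\subseteq X$ \emph{quiet} if for every $\epsilon>0$ there is a finite $F\subseteq I$ such that
\[
\mu\{x\in B:x+k\not\sim x\}\leq\epsilon\quad\text{for all finite $k\subseteq C_z\setminus F$.}
\]
The set $D$ is quiet. Indeed, the measure in question is at most $\mu\{x\in D:x+k\notin D\}$, and $D$ can be approximated by sets which depend on finitely many coordinates.

Since $\Lambda$ preserves $C_z$, it follows from \eqref{label} and \eqref{far} that $hD$ is quiet for each $h\in\Lambda$. Finite unions of quiet sets are quiet. Since $\Lambda$ acts ergodically, there are quiet sets of measure arbitrarily close to $1$. Hence $a(z)=0$.
\end{proof}

\section{Ergodicity with respect to actions of $\Aut(T_\Gamma)$}

In this section we extract a branch through $R$ from any nontrivial homomorphism. If some node is active, the previous section already does so. If none is, we will replace $M$ by $N$ and try again. The next proposition, which uses the notation of Section~3, makes this possible.

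\begin{prop}\label{descend}
Suppose no node is active. Then there is a Borel map $k\colon X\to\Fin$ such that $f'(x)=f(x+k(x))$ is an $N$-homomorphism.
\end{prop}

\begin{proof}
We first find a finite set $F$ with $s(I\setminus F)<1/4$. By \eqref{far}, there is a finite $Z'\subseteq Z$ such that the set $I'=(Z\setminus Z')\times V$ satisfies $2\kappa\,e_q(I')\leq1/8$ for all $q\in Q$.

Let $k\subseteq I'$ be finite. Let $A_j$ be the union of the spheres $C_{z,i}$ such that $i\leq j$ and $C_z$ meets $k$. Only finitely many nodes are involved and none is active, so $s(qA_j+A_j)\to0$ for each $q\in Q$. Lemma~\ref{iso} now gives $\pi(k)\leq1/8$. Thus $s(I')\leq1/8$. The finitely many nodes in $Z'$ are not active either, so we obtain $F$ by subadditivity.

Apply Lemma~\ref{majority} to $I\setminus F$ to get a set $D$. Choose $d\subseteq F$ such that $D'=\{x\in D:x\cap F=d\}$ has positive measure. Any two points of $D'$ which differ by a finite set are $\sim$-equivalent. The group $\Fin$ acts ergodically, so for almost every $x$ there is a first $k(x)\in\Fin$ with $x+k(x)\in D'$. On the remaining null set let $k(x)=\emptyset$. Then $f'$ is an $M$-homomorphism, and the orbit $Nf'(x)$ is almost surely unchanged by finite changes of $x$.

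It remains to extend this invariance from $\Fin$ to $G$. By ergodicity, the stabilizer of $Nf'(x)$ in $M/N$ is almost surely equal to a fixed subgroup $P$. For $g\in G$, a finite change of $x$ produces a finite change of $gx$. So by ergodicity again there is $\gamma_g\in M/N$ with
\[
Nf'(gx)=\gamma_gNf'(x)\quad\text{for almost every $x$.}
\]
Comparing stabilizers, we see that $\gamma_g$ normalizes $P$. The coset $\gamma_gP$ is determined by $g$, and $g\mapsto\gamma_gP$ is a homomorphism from $G$ to a countable group. We must show that it is trivial.

Its kernel contains $\Fin$ by construction, and it contains $H$ by Lemma~\ref{H}. If $k\in K$ is not in the kernel, then $Nf'(x+k)\neq Nf'(x)$ almost surely. So Lemma~\ref{cont}, applied to $f'$, gives an $n$ such that the kernel contains every $k\in K$ disjoint from $I_n$. These elements and $\Fin$ generate $K$. Hence the kernel is $G$.
\end{proof}

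Now let $L=\Aut(T_\Gamma)$. Enumerate $\Gamma^{<\omega}$ as $t_0,t_1,\ldots$ so that each node comes after its parent, and let $N_j$ be the pointwise stabilizer of $t_0,\ldots,t_j$. Then $N_0=L$, and the $N_j$ form a neighborhood basis of the identity. The group $N_j$ acts by translations on the children of the parent of $t_{j+1}$, and $N_{j+1}$ is the kernel of this action. In particular, $N_{j+1}$ is normal in $N_j$.

If $l_j\in N_j$ for all $j$, then the products $l_j\cdots l_0$ converge in $L$. To see this, note that their inverses are eventually constant on each node. The pointwise limit of the inverses fixes the root and acts by a translation on each set of children, so it belongs to $L$.

\begin{thm}\label{lower}
Let $Y$ be a Polish $\Aut(T_\Gamma)$-space whose orbit equivalence relation is Borel. Let $f$ be a Borel homomorphism from $E_R$ to this relation which does not map a conull set into a single orbit. Then $R$ has a branch.

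Moreover, suppose $R$ and $f$ depend in a Borel way on a parameter $p$, and the hypothesis holds for every $p$. Then the branch can be chosen as a Borel function of $p$.
\end{thm}

\begin{proof}
Since the orbit equivalence relation of $L$ is Borel, so is the map which sends $(y,y')$ to the closed set $\{l\in L:ly=y'\}$; see \cite[Theorem~7.1.2]{BK}. Hence each $N_j$ has a Borel orbit equivalence relation.

Let $f_0=f$, which is an $N_0$-homomorphism. Given an $N_j$-homomorphism $f_j$, we apply Section~3 with $M=N_j$ and $N=N_{j+1}$. If some node is active, we stop. In that case Propositions~\ref{child} and~\ref{bounded} show that the set of active nodes satisfies the hypothesis of Lemma~\ref{branch}, and we obtain a branch. Otherwise Proposition~\ref{descend} gives an $N_{j+1}$-homomorphism $f_{j+1}$, and $f_{j+1}(x)\in N_jf_j(x)$ almost surely.

Suppose this process never stops. By the convergence noted above, for almost every $x$ there is a point $y(x)$ which lies in $N_jf_j(x)$ for all $j$. By ergodicity of $\Fin$, the closure of $N_jf_j(x)$ is almost surely a fixed closed set $Y_j$. Since the action is continuous,
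\[
\bigcap_jY_j=\bigcap_j\overline{N_jy(x)}=\{y(x)\}.
\]
Thus $y(x)$ is almost surely constant. As $f(x)\in Ly(x)$, this contradicts the hypothesis.

For the last statement, we check by induction on $j$ that the set of $p$ for which the process reaches stage $j$ is Borel, and that on this set $f_j(x)$ is a Borel function of $(p,x)$. Given this for $j$, the numbers $\pi(k)$ for finite $k$ are Borel functions of $p$, by \cite[Theorem~17.25]{kechris}. Hence so are the sensitivities and the set of active nodes. When there is no active node, we take the first suitable $F$ and the first suitable $d$ in the proof of Proposition~\ref{descend}, and we use the explicit set $D$ from the proof of Lemma~\ref{majority}. This makes $f_{j+1}$ Borel in $(p,x)$. At the stage where the process stops, Lemma~\ref{branch} chooses the branch in a Borel way.
\end{proof}

The assumption that the orbit equivalence relation is Borel can be arranged by the following result.

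\begin{thm}[Allison, {\cite[\S2]{allison}}]\label{allison}
Let $L$ be a closed subgroup of $S_\infty$. If a Borel equivalence relation is reducible to an $L$-action, then it is Borel reducible to the orbit equivalence relation of some Polish $L$-space whose orbit equivalence relation is Borel.
\end{thm}

\begin{proof}[Proof of Theorem~\ref{ergodic}]
The relation $\J{\Gamma}{\alpha}$ is Borel and is reducible to an $\Aut(T_\Gamma)$-action. Compose the given homomorphism with a reduction provided by Theorem~\ref{allison}, and apply Theorem~\ref{lower}.
\end{proof}

\section{The complexity of reducibility to $\Gamma$-jumps}

In this section we let the tree vary and prove Theorems~\ref{main} and~\ref{invisible}. For a tree $\bR$ on $\omega\times\omega$ and $p\in\omega^\omega$, let $\bR_p$ be the section tree $\{t:(p\restriction|t|,t)\in\bR\}$. A \emph{full Borel uniformization} of $\bR$ is a Borel map $b\colon\omega^\omega\to\omega^\omega$ such that $b(p)$ is a branch through $\bR_p$ for every $p$.

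\begin{defn}
The relation $E_\bR$ on $\omega^\omega\times X$ is given by
\[
(p,x)\mathrel{E_\bR}(p',x')\iff p=p'\text{ and }x\mathrel{E_{\bR_p}}x'.
\]
\end{defn}

These relations form a Borel family. By Proposition~\ref{basic}, each of them is Borel reducible to $F_2$ and is Borel bireducible with an isomorphism relation.

\begin{thm}\label{equiv}
For a tree $\bR$ on $\omega\times\omega$, the following are equivalent.
\begin{enumerate}
\item $\bR$ has a full Borel uniformization.
\item $E_\bR\leq_BE_\infty^\omega$.
\item $E_\bR$ is reducible to an $\Aut(T_\Gamma)$-action for some countable group $\Gamma$.
\end{enumerate}
\end{thm}

\begin{proof}
Suppose $b$ witnesses (1). By Proposition~\ref{upper}, the map
\begin{equation}\label{red}
(p,x)\mapsto\bigl(p,\varphi(\bR_p,b(p),x)\bigr)
\end{equation}
reduces $E_\bR$ to the product of equality with $E_\infty^\omega$. This product is Borel reducible to $E_\infty^\omega$, so (2) holds.

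Next, (2) implies (3) because $E_\infty=\J{\F_2}{1}$, and so $E_\infty^\omega\leq_B\J{\F_2}{2}$ by \cite[Proposition~2.2]{CC}.

Finally assume (3). By Theorem~\ref{allison}, we have a reduction $f$ of $E_\bR$ to a Borel orbit equivalence relation of $\Aut(T_\Gamma)$. For each $p$, the map $f(p,\cdot)$ is a reduction of $E_{\bR_p}$, whose classes are null. So it does not map a conull set into a single orbit, and Theorem~\ref{lower} gives (1).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Adams and Kechris \cite{AK} showed that the set $P$ of trees on $\omega\times\omega$ which have a full Borel uniformization is $\Sig^1_2$-complete. By Theorem~\ref{equiv}, the family $(E_\bR)$ and this set $P$ are as required.
\end{proof}

\begin{cor}\label{classes}
Let $\mathcal C$ be one of the following classes of Borel equivalence relations:
\begin{itemize}
\item those reducible to an $\Aut(T_\Gamma)$-action, where $\Gamma$ contains $\F_2$;
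\item those Borel reducible to $\J{\Gamma}{\alpha}$, where $\Gamma$ contains $\F_2$ and $\alpha\geq2$;
\item those Borel reducible to $\J{\Gamma}{\alpha}(E_\infty)$, where $\Gamma$ is infinite and $\alpha\geq1$.
\end{itemize}
Then $\{\bR:E_\bR\in\mathcal C\}$ is $\Sig^1_2$-complete. In particular, there is no $\Sig^1_2$ set $\mathcal B$ of codes of Borel equivalence relations such that an isomorphism relation $E\leq_BF_2$ lies outside $\mathcal C$ exactly when some member of $\mathcal B$ is Borel reducible to $E$.
\end{cor}

\begin{proof}
By \cite[Propositions~2.2 and~2.5]{CC}, we have $E^\omega\leq_BE^{[\Gamma]}$ for infinite $\Gamma$, and $E^{[\Gamma']}\leq_BE^{[\Gamma]}$ for $\Gamma'\leq\Gamma$. So each of the three classes contains $E_\infty^\omega$. It also follows, by induction on $\alpha$, that $\J{\Gamma}{\alpha}(E_\infty)\leq_B\J{\Gamma\times\F_2}{1+\alpha}$. So each member of each class is reducible to an action of some $\Aut(T_{\Gamma'})$. By Theorem~\ref{equiv}, $\{\bR:E_\bR\in\mathcal C\}=P$.

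If $\mathcal B$ existed, then the complement of $P$ would be $\Sig^1_2$, which is impossible.
\end{proof}

The same reasoning excludes any characterization of non-membership in $\mathcal C$ by the existence of an object, coded by a real, which satisfies a coanalytic condition. The object could be a group action, a topology, a measure, or an embedding.

\begin{proof}[Proof of Theorem~\ref{invisible}]
There is a closed subset of $\omega^\omega\times\omega^\omega$ with no empty section and no Borel uniformization \cite[\S18]{kechris}. Let $\bR$ be its tree, and let $E$ be an isomorphism relation which is Borel bireducible with $E_\bR$. The first property follows from Theorem~\ref{equiv}.

Let $b(p)$ be the leftmost branch through $\bR_p$. The map $b$ is measurable for the $\sigma$-algebra generated by the analytic sets. With this $b$, the map \eqref{red} is still a reduction. So if $F\leq_BE$ is an equivalence relation on a Polish space $W$, there is a reduction $(\varphi_n)_{n\in\omega}$ of $F$ to $E_\infty^\omega$ which is Baire measurable and universally measurable. It is Borel on a comeager Borel set and, for any given Borel probability measure, on a conull Borel set.

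It remains to replace $E_\infty$ by $E_0$ on a comeager set. We use the proof of generic hyperfiniteness from \cite[\S12]{KM}. Write $E_\infty$ as the union of the graphs of Borel involutions $\iota_j$, and fix a Borel linear order of its domain. For $\sigma\in\omega^\omega$, define finite Borel equivalence relations $D^\sigma_0\subseteq D^\sigma_1\subseteq\cdots$ as follows. The relation $D^\sigma_0$ is equality, and $D^\sigma_{j+1}$ merges two $D^\sigma_j$-classes when their least elements are exchanged by $\iota_{\sigma(j)}$.

Let $B_\sigma$ be the Borel set of points $y$ whose $E_\infty$-class is $\bigcup_j[y]_{D^\sigma_j}$. The restriction of $E_\infty$ to $B_\sigma$ is hyperfinite, and hence Borel reducible to $E_0$ \cite{DJK}. Any two $E_\infty$-equivalent points can be merged in one further step after any finite initial segment of $\sigma$. So each $y$ lies in $B_\sigma$ for comeager many $\sigma$. By the Kuratowski--Ulam theorem, there is a single $\sigma$ such that, for comeager many $w\in W$, we have $\varphi_n(w)\in B_\sigma$ for all $n$. On a comeager Borel set of such $w$, the relation $F$ is Borel reducible to $E_0^\omega$.
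\end{proof}

Our positive instances are reducible to $E_\infty^\omega$, and the spectral gap used in Lemma~\ref{iso} has no counterpart for amenable groups. We therefore leave the following open.

\begin{question}
Is reducibility to an $\Aut(T_\Z)$-action $\Sig^1_2$-complete? Is Borel reducibility to $E_0^{[\Z]}$, or to $E_0^\omega$, $\Sig^1_2$-complete?
\end{question}

\end{document}
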